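\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{qu}{Question}
\newtheorem{co}{Comment}
\newtheorem{defn}{Definition}
\newtheorem{notation}{Notation}
\newcommand\A{\mathbb A}
\newcommand\E{\mathbb E}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathcal F}
\newcommand\N{\mathcal N}

\begin{document}
\title{A $K$ process with no unilateral weak Pinsker splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Austin's weak Pinsker theorem, every ergodic process is isomorphic to the product of an i.i.d.\ process and a process of arbitrarily small entropy. Austin asked whether the isomorphism can be chosen so that either it or its inverse is unilateral, that is, makes no use of the future. We answer both parts negatively by constructing one finite state $K$ process. No nontrivial i.i.d.\ process with an independent complement can be read off its past. Moreover, if it is generated from side information and the past of an independent i.i.d.\ process, then the side information alone determines it.
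\end{abstract}

\section{Introduction}

\begin{notation}
A process is a stationary ergodic sequence $U=(U_t)_{t\in\Z}$ with values in a standard Borel space. Its entropy is $h(U)$ and the shift is $T$. We write $U_I$ for the restriction of $U$ to an interval $I$ of integers, and $U_{\le t}$, $U_{<t}$ for its restrictions to half lines. The letters $Y$ and $B$ always denote two independent processes of which $B$ is i.i.d. We call $B$ trivial if it is constant. Null sets are ignored.
\end{notation}

\begin{defn}
A code from $U$ to $V$ is a measurable map which commutes with the shift and carries the law of $U$ to the law of $V$. It is unilateral if $V_0$ is a function of $U_{\le0}$. An invertible code is an isomorphism.
\end{defn}

\begin{defn}
A splitting of $U$ is an isomorphism from $U$ to a pair $(Y,B)$.
\end{defn}

\begin{defn}\label{defn:ant}
Let $(\F_n)$ be an increasing sequence of $\sigma$-algebras. A process $V$ has finite anticipation with respect to $(\F_n)$ if there are events $E_n\in\F_n$ with $P(E_n)\to1$ such that $V_0$ agrees on $E_n$ with an $\F_n$ measurable variable. When $V$ is coded from $U$ and no sequence is specified, we mean $\F_n=\sigma(U_{\le n})$. Unilateral codes and finitary codes both have finite anticipation.
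\end{defn}

The weak Pinsker property, introduced by Thouvenot \cite{Th}, says that for every $\epsilon>0$ there is a splitting with $h(Y)<\epsilon$. Austin \cite{Au} proved that every process has it. In Section 16 of that paper he asked how regular the splitting can be made.

\begin{qu}\label{qu:au}
Given a finite state process and $\epsilon>0$, is there a splitting with $h(Y)<\epsilon$ which is a finitary isomorphism? Is there one which is unilateral, or one whose inverse is unilateral?
\end{qu}

Gabor \cite{Ga} answered the finitary part, which is also due to Pete, by constructing processes of positive entropy with no nontrivial finitary i.i.d.\ factor. The unilateral part cannot be answered in that way, because Sinai's theorem does hold unilaterally: every finite state process has a unilateral i.i.d.\ factor of full entropy \cite{Si,OW}. Ornstein's theorem has a unilateral form as well, since del Junco \cite{dJ} showed that finite state i.i.d.\ processes of equal entropy are isomorphic by a unilateral code. As far as we know, the unilateral part of Question~\ref{qu:au} has remained open. We prove the following.

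\begin{theorem}\label{thm:main}
There is a finite state $K$ process $\xi$ of positive entropy with the following two properties.
\begin{enumerate}
\item[1)] If $(Y,B)$ is a splitting of $\xi$ and $B$ has finite anticipation, then $B$ is trivial.
\item[2)] If a code from $(Y,B)$ to $\xi$ makes $\xi_0$ a function of $Y$ and $B_{\le0}$, then $\xi$ is a function of $Y$ alone.
\end{enumerate}
In particular, if a splitting of $\xi$ is unilateral or has a unilateral inverse, then $B$ is trivial and $h(Y)=h(\xi)$.
\end{theorem}

The last sentence follows from 1) and 2) because a $B$ which is both a function of $Y$ and independent of $Y$ is trivial. Note that in 1) nothing is required of the code from $\xi$ to $Y$. In 2) the code may use the whole future of $Y$, and it need not be invertible.

The words ``unilateral in one direction or the other'' in \cite{Au} could also be taken to allow codes that use only the future. A product handles all the readings at once.

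\begin{theorem}\label{thm:both}
There is a finite state $K$ process $\eta$ of positive entropy with the following property. If a splitting of $\eta$, or its inverse, uses only the past or uses only the future, then $h(Y)\ge h(\eta)/2$.
\end{theorem}

Several of our ingredients come from earlier work. Nested blocks with random spacers are Ornstein's device for building a $K$ process that is not Bernoulli \cite{Or}. We keep different blocks far apart by concatenating Reed--Solomon codes \cite{RS,Fo}. Austin \cite{Au2} used the fact that two samples of an i.i.d.\ process are joined by a chain of small changes as an obstruction to splitting, for actions of sofic groups. Testing a unilateral code on copies with different remote pasts is a standard method, going back to the study of Wiener's problem in \cite{Ro}. Constraints between distant words that cost little entropy are used in \cite{OA} to rule out smooth models. Ours come from a random function of two words, as in the theory of two-source extractors \cite{CG}. What we add is a way of forcing $Y$ to know information of our choosing, together with two choices of information, one for each half of Theorem~\ref{thm:main}.

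After some general theory, the work consists of five steps.
\begin{enumerate}
\item[1)] Define $\xi$ by means of nested labelled blocks.
\item[2)] Show that $\xi$ is $K$.
\item[3)] Show that resampling $B$ does not change the labels of large blocks.
\item[4)] Deduce the first half of Theorem~\ref{thm:main}.
\item[5)] Deduce the second half, and Theorem~\ref{thm:both}.
\end{enumerate}

\section{General Theory}

A finite state process $U$ is $K$ if $\bigcap_n\sigma(U_{\le-n})$ is trivial. We use the following standard facts (see \cite{Wa}). A $K$ process is mixing and each of its nontrivial factors has positive entropy. Time reversals and independent products of $K$ processes are $K$. The independent product of an ergodic process and a mixing process is ergodic.

\begin{lemma}\label{lem:birk}
Let $(\theta_t)$ be a bounded real process. Almost surely
\[
\max_{I\subset[-N,N]}\Bigl|\sum_{t\in I}\theta_t-|I|\,\E\theta_0\Bigr|=o(N),
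\]
where the maximum is over intervals.
\end{lemma}

\begin{proof}
A sum over an interval is a sum or a difference of two sums with an endpoint at the origin. Apply the ergodic theorem forwards and backwards.
\end{proof}

\begin{defn}\label{defn:test}
A test consists of an integer $m$ and two measurable functions $f,g$ with values in $[-1,1]$. The arguments of $f$ are a sample of $Y$ and a word of length $2m+1$ in a fixed finite alphabet. The argument of $g$ is a string of $2m+1$ values of $B$, and $\E g(B_{[-m,m]})=0$. The score of a word $v$ on a finite interval $I$ is
\[
S(I,v;B)=\sum_{t:\ [t-m,t+m]\subset I}f(T^tY,v_{[t-m,t+m]})\,g(B_{[t-m,t+m]}).
\]
\end{defn}

\begin{lemma}\label{lem:score}
Fix a test, a sample of $Y$, an interval $I$ and a word $v$. For $\gamma>0$,
\[
P\bigl(S(I,v;B)\ge\gamma|I|\bigr)\le\exp\Bigl(-\frac{\gamma^2|I|}{2(2m+1)^2}\Bigr).
\]
\end{lemma}

\begin{proof}
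McDiarmid's inequality \cite{Mc} concerns a function of $N$ independent variables which changes by at most $d$ when one variable is changed. It says that the function exceeds its mean by $u$ or more with probability at most $\exp(-2u^2/(Nd^2))$. The score is such a function of $B_I$, with mean $0$ and $d=2(2m+1)$.
\end{proof}

\begin{lemma}\label{lem:tag}
Let $\A$ be an alphabet with at most $2^b$ letters. Let $n$ be a sufficiently large power of $2^8$ and put $r=n^{5/8}$. There is a function
\[
R:\A^{n^4}\times\A^n\to\{0,1\}^{\sqrt n/2}
\]
such that for any distinct $u_1,\dots,u_r\in\A^{n^4}$ and any $q$, fewer than $n^5$ words $v$ satisfy $R(u_1,v)=\dots=R(u_r,v)=q$.
\end{lemma}

\begin{proof}
Choose the values of $R$ independently and uniformly, and fix $u_1,\dots,u_r,q$. Each $v$ satisfies the equations with probability $2^{-n^{9/8}/2}$, independently of the other words. So for large $n$, the probability that at least $n^5$ words satisfy them is at most
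\[
\bigl(2^{bn}\,2^{-n^{9/8}/2}\bigr)^{n^5}\le2^{-n^5}.
\]
There are at most $2^{bn^{4}r+\sqrt n}$ choices of $u_1,\dots,u_r,q$, and this number is less than $2^{n^5}$ for large $n$. Hence some $R$ works for all of them.
\end{proof}

\section{Definitions of the blocks and of $\xi$}

\begin{notation}
Let $n_0=2^{32}$, $n_{k+1}=n_k^2$ and $a_k=n_k^{7/8}$. Let $F_k$ be the field with $2^{a_k}$ elements. We identify its elements with the binary strings of length $a_k$. In this way the integers in $[0,n_{k+1})$ become distinct elements of $F_k$.

A $k$-label is an element of $F_k^3$. A $(k+1)$-label $\lambda$ has $3a_k^2$ bits, so it can be cut into $3a_k$ elements $\lambda_1,\dots,\lambda_{3a_k}$ of $F_k$. Put
\[
p_\lambda(x)=\lambda_1x+\lambda_2x^2+\dots+\lambda_{3a_k}x^{3a_k}.
\]
The alphabet $\A$ consists of a letter $*$ and the pairs $(\lambda,j)$, where $\lambda$ is a $0$-label and $0\le j<n_0$. It has at most $2^b$ letters, with $b=2^{30}$. For each even $k$ fix a function
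\[
R_k:\A^{n_{k+2}}\times\A^{n_k}\to\{0,1\}^{\sqrt{n_k}/2}.
\]
When $k$ is large enough we take it from Lemma~\ref{lem:tag} with $n=n_k$, and otherwise it is arbitrary.
\end{notation}

\begin{defn}\label{defn:build}
A $k$-block is an interval of length $n_k$ together with a $k$-label. To build a block is to fill it with smaller blocks and with letters by the following recursive procedure. Every random choice is uniform and independent of the earlier ones. The string of letters written on a block is called its word.

To build a $0$-block with label $\lambda$, write $(\lambda,0),\dots,(\lambda,n_0-1)$ on it.

To build a $(k+1)$-block which begins at $s$ and has label $\lambda$, choose a shift $d\in\{0,\dots,n_k-1\}$ and a pad $z\in F_k$. The block gets $n_k-1$ children, which are $k$-blocks. For $0\le i\le n_k-2$, the child of index $i$ has offset $x_i=d+in_k$ and begins at $s+x_i$. Write $*$ at the $n_k$ points that no child covers. Then, for $i=0,1,\dots$ in turn, give child $i$ the label
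\[
\bigl(x_i,\ z+p_\lambda(x_i),\ \rho_i\bigr)
\]
and build it.

The entry $\rho_i$ is called the record. It is $0$ unless $k$ is even, $k\ge2$ and $i\ge2$. In that case let $u$ and $w$ be the words of children $i-2$ and $i-1$, which have already been built. Cut child $i-1$ into $\sqrt{n_k}$ consecutive intervals of length $\sqrt{n_k}$, called pieces, and select one of them at random. The record lists, in a fixed binary format padded with zeros,
\begin{enumerate}
\item[a)] the number of the selected piece, and the restriction of $w$ to that piece;
\item[b)] the tags $R_{k-2}(u,v)$, where $v$ runs from left to right through the words of the $(k-2)$-blocks inside child $i-1$.
\end{enumerate}
\end{defn}

\begin{co}
The record fits in $a_k$ bits. Since $n_k\ge2^{128}$ for $k\ge2$, part a) needs at most $(b+1)\sqrt{n_k}\le a_k/2$ bits. Part b) consists of at most $n_k/n_{k-2}=n_k^{3/4}$ tags of $n_k^{1/8}/2$ bits each, so it too needs at most $a_k/2$ bits. Note also that the label of a child determines its index, namely $i=\lfloor x_i/n_k\rfloor$.
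\end{co}

\begin{co}
The idea of the construction is as follows. A label is spread over the whole word of its block, so it cannot be changed without changing half of that word. This will force $Y$ to know the labels of all large blocks, and with them the records.

By part a), $Y$ knows a stretch of $\xi$ which is selected only after it has been written. The process $B$ must be independent of that stretch, but a unilateral code cannot tell in time which stretch to avoid. By part b), changing one large word forces changes in the smaller words that follow it, and then in the still smaller words that follow those. A code which produces $\xi$ from left to right can therefore never forget the remote past.
\end{co}

\begin{defn}
A configuration is a collection of blocks in which, for each $k$, the $k$-blocks are disjoint. It is specified by giving, for each $k$ and $s$, the label of the $k$-block beginning at $s$ or the information that there is none. So the configurations form a closed subset of a countable product of finite sets.

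The skeleton of a configuration is the collection of its intervals, with the labels forgotten. We let $\xi_t=(\lambda,j)$ if a $0$-block with label $\lambda$ begins at $t-j$, where $0\le j<n_0$, and we let $\xi_t=*$ if no $0$-block contains $t$.

A configuration is legal if every $k$-block is a child of a $(k+1)$-block, and the contents of every block are a possible result of building it.
\end{defn}

\begin{defn}
Build an $M$-block with label $0$ and translate it so that the origin is a uniformly chosen point of it. Let $P_M$ be the law of the resulting configuration. Let $P$ be a weak limit of a subsequence of the $P_M$. Our process is $\xi$ under $P$.
\end{defn}

The measure $P_M$ and its shift differ by at most $1/n_M$ in total variation, so $P$ is shift invariant. Legality is a conjunction of countably many conditions. Each of them involves finitely many coordinates and holds surely under $P_M$ for large $M$. Hence $P$-almost every configuration is legal. Ergodicity will follow from Theorem~\ref{thm:K}.

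\begin{notation}
$W_k$ is the $k$-block containing the origin, if there is one. $G_k$ is the event that $W_k$ exists and is not the first, second or last child of its parent. On $G_k$ the siblings just before and just after $W_k$ are called $W_k^-$ and $W_k^+$. Finally, $\N_k$ is the set of $k$-blocks contained in $[-2n_k,2n_k]$, with their labels. It determines whether $G_k$ holds, and on $G_k$ it contains $W_k^-$, $W_k$ and $W_k^+$.
\end{notation}

\begin{lemma}\label{lem:basic}
The following hold under $P$.
\begin{enumerate}
\item[1)] $W_k$ exists with probability at least $1-2/n_k$. Given that it exists, the place of the origin in it is uniform. Almost surely $G_k$ holds for all large $k$.
\item[2)] Given $\xi_{<s}$, and given that a $k$-block with label $\lambda$ begins at $s$, the contents of that block have the law described in Definition~\ref{defn:build}.
\item[3)] Let $k\ge2$ be even. Given $\xi_{<s}$ and the whole skeleton, if a $k$-block of index at least $2$ begins at $s$, then the piece selected in its record is uniform.
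\end{enumerate}
\end{lemma}

\begin{proof}
First work under $P_M$ with $M>k$. The $k$-blocks cover a proportion $\prod_{j=k}^{M-1}(1-1/n_j)\ge1-2/n_k$ of the $M$-block. Given that the origin is covered, its place in $W_k$ is uniform and so is the index of $W_k$. Thus $G_k$ fails with probability at most $6/n_k$.

Now fix the translation. The building proceeds from left to right. When a block receives its label, all letters to its left have been written and none of the choices inside it have been made. This gives 2). The shifts determine the skeleton, and we may choose all of them before making any other choice. The piece in the record of a block is then still selected after all letters to the left of that block have been written. This gives 3).

The estimates in 1) concern events involving finitely many coordinates. Statements 2) and 3) are equivalent to families of linear identities between the probabilities of such events. So they all pass to $P$. The last sentence of 1) follows by the Borel--Cantelli lemma.
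\end{proof}

\section{Proof that $\xi$ is $K$}

\begin{theorem}\label{thm:K}
$\xi$ is a $K$ process of positive entropy.
\end{theorem}

\begin{proof}
Let $C$ be an event determined by $\xi_{[-m,m]}$ and let $k$ be odd. Let $C'$ be the event that $C$ holds and $[-m,m]$ lies in a single $k$-block. By Lemma~\ref{lem:basic}, $P(C\setminus C')\le(2m+2)/n_k$. Say that $C'$ occurs at $t$ if it holds when $t$ is taken as the origin.

Build a $(k+1)$-block and look at its $j$th point. Whether $C'$ occurs there depends only on the shift and on the contents of the child covering that point, if there is one. Since $k$ is odd, that child has record $0$. Because of the pad, given the shift the second entry of its label is uniform. So the probability $\gamma_j$ that $C'$ occurs at the $j$th point does not depend on the label of the $(k+1)$-block. Let $\gamma$ be the average of the $\gamma_j$.

Next build a $(k+2)$-block with any label, and look at a point which is not among its first or last $n_{k+1}$ points. This point is covered by a child whatever the shift is, and its place in that child is uniform. Hence $C'$ occurs there with probability exactly $\gamma$.

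Let $H$ be the event that $W_{k+2}$ exists and the origin is such a point of it. Then $P(H^c)\le2/n_{k+2}+2/n_{k+1}\le1/n_k$. Let $E\in\bigcap_n\sigma(\xi_{\le-n})$. Applying part 2) of Lemma~\ref{lem:basic}, and summing over the starting point and the label of $W_{k+2}$, we get $P(E\cap H\cap C')=\gamma P(E\cap H)$. Therefore
\[
|P(E\cap C)-\gamma P(E)|\le(2m+3)/n_k .
\]
The same bound holds when $E$ is the whole space, so
\[
|P(E\cap C)-P(E)P(C)|\le(4m+6)/n_k .
\]
Let $k\to\infty$. Then $E$ is independent of every such $C$, and hence of itself. So $\xi$ is $K$. It is not constant, so its entropy is positive.
\end{proof}

\section{Proof that resampling $B$ preserves the large blocks}

\begin{lemma}\label{lem:far}
Take two legal configurations with letters $\xi$ and $\xi'$. Call a block shared if it belongs to both, with the same interval and the same label. If a $k$-block of the first configuration is not shared, then $\xi$ and $\xi'$ differ at more than half of its points.
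\end{lemma}

\begin{proof}
Put $c_0=0$ and $c_{k+1}=c_k+(3a_k+1)/n_k$. Then
\[
c_k\le4\sum_{j\ge0}n_j^{-1/8}=4\Bigl(\frac1{16}+\frac1{16^2}+\frac1{16^4}+\cdots\Bigr)<\frac12 .
\]
We show by induction that $\xi$ and $\xi'$ agree at no more than $c_kn_k$ points of an unshared $k$-block. This is true for $k=0$, since a single letter of a $0$-block determines its interval and its label.

Let $W$ be an unshared $(k+1)$-block with label $\lambda$ and pad $z$. Suppose it has a shared child. The label of a child contains its offset. So the parent of any shared child in the second configuration occupies the same interval as $W$. Call this parent $W'$, and let its label and pad be $\lambda'$ and $z'$. We have $\lambda'\ne\lambda$ because $W$ is not shared. The offset $x$ of every shared child satisfies
\[
z+p_\lambda(x)=z'+p_{\lambda'}(x).
\]
These are two different polynomials of degree at most $3a_k$, so $W$ has at most $3a_k$ shared children. Count separately the points covered by no child, the shared children and the unshared children. The number of agreements in $W$ is at most
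\[
n_k+3a_kn_k+c_kn_k^2=c_{k+1}n_{k+1}.\qedhere
\]
\end{proof}

\begin{co}
In particular a legal configuration is determined by its letters. From now on we regard the blocks, the skeleton and $\N_k$ as measurable functions of $\xi$.
\end{co}

\begin{theorem}\label{thm:frozen}
Let $\Psi$ be any code from $(Y,B)$ to $\xi$. Let $B'$ be a copy of $B$ independent of $(Y,B)$, and put $\xi=\Psi(Y,B)$ and $\xi'=\Psi(Y,B')$. Almost surely $\N_k(\xi)=\N_k(\xi')$ for all large $k$.
\end{theorem}

\begin{proof}
Choose $m$ so that some function of $Y$ and $B_{[-m,m]}$ differs from $\xi_0$ with probability less than $1/40$. Choose an integer $D>20(2m+1)$. Let $(V_t)$ be i.i.d., uniform on $\{1,\dots,D\}$ and independent of $(Y,B,B')$. For $0\le j\le D$ put
\[
B^j_t=\begin{cases}B'_t&\text{if }V_t\le j,\\ B_t&\text{if }V_t>j,\end{cases}
\qquad\qquad\xi^j=\Psi(Y,B^j).
\]
Each pair $(Y,B^j)$ has the law of $(Y,B)$. Also $\xi^0=\xi$ and $\xi^D=\xi'$. The processes $B^j$ and $B^{j+1}$ differ on $[-m,m]$ with probability less than $1/20$. Hence
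\[
P(\xi_0^j\ne\xi_0^{j+1})<\frac1{40}+\frac1{20}+\frac1{40}=\frac1{10}.
\]
The process $(Y,B,B',V)$ is ergodic. So almost surely, for all large $k$ and all $j<D$, the sequences $\xi^j$ and $\xi^{j+1}$ differ at fewer than $n_k/2$ points of $[-2n_k,2n_k]$. By Lemma~\ref{lem:far}, every $k$-block of either sequence inside that interval is shared. Thus $\N_k(\xi^j)=\N_k(\xi^{j+1})$ for every $j<D$.
\end{proof}

\section{Proof that a splitting cannot be unilateral}

Part 1) of Theorem~\ref{thm:main} follows from the next theorem by taking $\zeta$ constant.

\begin{theorem}\label{thm:A}
Let $\zeta$ be a process independent of $\xi$, and let $(Y,B)$ be a splitting of $(\xi,\zeta)$. Let $\F_n$ be generated by $\xi_{\le n}$, the whole skeleton of $\xi$ and the whole of $\zeta$. If $B$ has finite anticipation with respect to $(\F_n)$, then $B$ is independent of $\xi$.
\end{theorem}

\begin{proof}
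Suppose not. Then for some $m$ an event determined by $\xi_{[-m,m]}$ is correlated with an event determined by $B_{[-m,m]}$. Let $f$ be plus or minus the indicator of the first event, and let $g$ be the indicator of the second minus its mean. With the right sign this is a test for which the variable $\phi=f(\xi_{[-m,m]})g(B_{[-m,m]})$ has mean $c>0$.

Intersect $2m+1$ translates of one of the events in Definition~\ref{defn:ant}. This gives an $\ell\ge m$ and an event $E\in\F_\ell$, with $P(E^c)<c/4$, on which $\phi$ agrees with an $\F_\ell$ measurable variable. Let $\theta=\phi$ on $E$ and $\theta=-1$ off $E$, and put $\theta_t=\theta\circ T^t$. Then
\begin{equation}\label{eq:theta}
\theta_t\text{ is $\F_{t+\ell}$ measurable},\qquad-1\le\theta_t\le\phi\circ T^t\le1,\qquad\E\theta_t>c/2 .
\end{equation}

Let $k\ge2$ be even and put $L=\sqrt{n_k}$. On $G_k$, let $J_k$ be the piece of $W_k^-$ selected in the record of $W_k$. Let $Q_k$ be the event that $G_k$ holds and
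\[
S(J_k,\xi_{J_k};B)\ge cL/5 .
\]
We estimate $P(Q_k)$ in two ways as $k\to\infty$ through even values.

For a piece $J$ of $W_k^-$, let $\Theta(J)$ be the sum of $\theta_t$ over those $t$ with $[t-\ell,t+\ell]\subset J$. Call $J$ good if $\Theta(J)\ge cL/4$. These sums together omit only $2\ell\sqrt{n_k}$ points of $W_k^-$. By Lemma~\ref{lem:birk} and \eqref{eq:theta}, almost surely $\sum_J\Theta(J)\ge cn_k/2$ for all large even $k$. Each $\Theta(J)$ is at most $L$. So the proportion of good pieces is at least $c/4$ for all large even $k$.

The event that $G_k$ holds and $W_k$ begins at $s$ is determined by the skeleton. On that event the set of good pieces is $\F_{s-1}$ measurable, by \eqref{eq:theta}. Given $\F_{s-1}$ the piece $J_k$ is uniform, by part 3) of Lemma~\ref{lem:basic} and the independence of $\zeta$. Summing over $s$ and using Fatou's lemma, we obtain
\[
\liminf P(G_k\text{ holds and }J_k\text{ is good})\ge c/4 .
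\]
If $J_k$ is good then $S(J_k,\xi_{J_k};B)\ge cL/4-2\ell$, again by \eqref{eq:theta}. Hence
\begin{equation}\label{eq:lower}
\liminf P(Q_k)\ge c/4 .
\end{equation}

On the other hand, the inverse of the splitting gives a code $\Psi$ from $(Y,B)$ to $\xi$. Let $\xi'=\Psi(Y,B')$ as in Theorem~\ref{thm:frozen}. The interval $J_k$ and the word $\xi_{J_k}$ can be read from the position and the label of $W_k$, so they are determined by $\N_k(\xi)$. With probability tending to $1$ they therefore coincide with the interval and the word obtained in the same way from $\xi'$. The latter are functions of $(Y,B')$, which is independent of $B$. Conditioning on $(Y,B')$ and applying Lemma~\ref{lem:score}, we get
\[
P(Q_k)\le P\bigl(\N_k(\xi)\ne\N_k(\xi')\bigr)+\exp\Bigl(-\frac{c^2L}{50(2m+1)^2}\Bigr)\longrightarrow0 .
\]
This contradicts \eqref{eq:lower}.
\end{proof}

Because the whole skeleton was included in $\F_n$, we also find that the i.i.d.\ part of a splitting cannot always be taken inside a prescribed factor of positive entropy.

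\begin{corollary}
The factor of $\xi$ generated by the events $\{\xi_t=*\}$ has positive entropy. If $(Y,B)$ is a splitting of $\xi$ and $B$ is measurable with respect to that factor, then $B$ is trivial.
\end{corollary}

\begin{proof}
It is a nontrivial factor of a $K$ process, so it has positive entropy. It is determined by the skeleton, so Theorem~\ref{thm:A} applies with $\zeta$ constant.
\end{proof}

\section{Proof that the inverse cannot be unilateral}

The next theorem is part 2) of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:B}
Let $\Psi$ be a code from $(Y,B)$ to $\xi$ under which $\xi_0$ is a function of $Y$ and $B_{\le0}$. Then $\xi$ is a function of $Y$.
\end{theorem}

\begin{proof}
Suppose not. Since $\xi$ is a function of $(Y,B)$, it is then not conditionally independent of $B$ given $Y$. So there are an $m$, an indicator $f_1$ of an event determined by $\xi_{[-m,m]}$, and a centered indicator $g$ of an event determined by $B_{[-m,m]}$, such that $\psi(Y)=\E(f_1g\mid Y)$ is not almost surely $0$. Put $f=f_1\operatorname{sign}\psi(Y)$. Then $m,f,g$ form a test, and $c=\E(fg)=\E|\psi(Y)|>0$. Put $\beta=c^2/(8(2m+1)^2)$. By Lemma~\ref{lem:score}, for every fixed sample of $Y$, interval $I$ and word $v$,
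\begin{equation}\label{eq:small}
P\bigl(S(I,v;B)\ge c|I|/2\bigr)\le2^{-\beta|I|}.
\end{equation}

\emph{Step 1. We fix the intervals and the tags.} Let $\xi'=\Psi(Y,B')$ as in Theorem~\ref{thm:frozen}. For large even $k$ let $I_k$ be the interval occupied by $W_k^-(\xi')$, and let
\[
q_k=R_k(\xi'_{I_{k+2}},\xi'_{I_k}).
\]
For large $k$ we have $W_k^-\subset W_{k+1}\subset W_{k+2}$. So $I_{k+2}$ lies entirely to the left of $I_k$, and in particular $\max I_k\to-\infty$. We claim that almost surely, for all large even $k$,
\begin{equation}\label{eq:good}
R_k(\xi_{I_{k+2}},\xi_{I_k})=q_k\qquad\text{and}\qquad S(I_k,\xi_{I_k};B)\ge cn_k/2 .
\end{equation}
The second statement follows from Lemma~\ref{lem:birk}, since $I_k$ is an interval of length $n_k$ in $[-2n_k,2n_k]$. For the first, note that the tag formed from the words of $W_{k+2}^-$ and $W_k^-$ appears in the record of $W_{k+2}^+$. Its place in the list is determined by the indices of $W_{k+1}$ and $W_k^-$. So the tag and the two intervals are determined by $\N_k$, $\N_{k+1}$ and $\N_{k+2}$. By Theorem~\ref{thm:frozen} they are eventually the same for $\xi$ and $\xi'$. This proves the claim.

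By Fubini's theorem we can fix samples of $Y$ and $B'$ for which the claim holds for almost every $B$, and for which each $\xi_t$ is almost surely a function of $B_{\le t}$. From now on $I_k$ and $q_k$ are not random. Choose an even $k_0$ so large that the following hold.
\begin{enumerate}
\item[i)] For even $k\ge k_0$ the interval $I_k$ is defined, $I_{k+2}$ lies to the left of it, and $R_k$ satisfies Lemma~\ref{lem:tag}.
\item[ii)] The set $\Gamma$ of samples of $B$ which satisfy \eqref{eq:good} for all even $k\ge k_0$ has probability greater than $9/10$.
\item[iii)] For all $n\ge n_{k_0}$,
\[
n^{5/4}\,2^{-n^{4/3}}+n^5\,2^{-\beta n}\le2^{-\beta n/2}\qquad\text{and}\qquad\beta n^{3/8}/2\ge n^{1/3}.
\]
\end{enumerate}

\emph{Step 2. We resample the remote past.} Fix an even $M>k_0$. Let $B^1,B^2,\dots$ be copies of $B$ whose coordinates at times after $\max I_M$ are the same, and whose coordinates at times up to $\max I_M$ are chosen independently. Put $\xi^j=\Psi(Y,B^j)$. For even $k$ with $k_0\le k\le M$ let
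\[
\alpha_k=P\bigl(B^1\in\Gamma,\ B^2\in\Gamma,\ \xi^1_{I_k}=\xi^2_{I_k}\bigr).
\]
We show by downward induction on $k$ that
\begin{equation}\label{eq:ind}
\alpha_k\le2^{-n_k^{1/3}} .
\end{equation}

On the event defining $\alpha_M$ we have $S(I_M,\xi^2_{I_M};B^1)\ge cn_M/2$. The score uses $B^1$ only on $I_M$, and $B^1_{I_M}$ is independent of $B^2$. So \eqref{eq:small} gives $\alpha_M\le2^{-\beta n_M}$. By iii) this implies \eqref{eq:ind} for $k=M$.

Now let $k<M$, assume \eqref{eq:ind} for $k+2$, and write $n=n_k$ and $r=n^{5/8}$. Let $Q$ be the event that $B^1,\dots,B^r$ all lie in $\Gamma$ and that $\xi^1_{I_k}=\dots=\xi^r_{I_k}$. Given the common coordinates, the $B^j$ are independent and identically distributed. Let $\pi(v)$ be the conditional probability that $B^1\in\Gamma$ and $\xi^1_{I_k}=v$. Then $\sum_v\pi(v)\le1$ and $\alpha_k=\E\sum_v\pi(v)^2$. Apply Jensen's inequality to $x^{r-1}$ twice, first with the weights $\pi(v)$, putting any missing weight at $x=0$, and then with the expectation. This gives
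\begin{equation}\label{eq:jensen}
P(Q)=\E\sum_v\pi(v)^r\ge\E\Bigl(\sum_v\pi(v)^2\Bigr)^{r-1}\ge\alpha_k^{\,r-1}.
\end{equation}

To bound $P(Q)$ from above, let $u_j=\xi^j_{I_{k+2}}$ for $1\le j\le r$. The probability that $Q$ holds and two of the $u_j$ are equal is at most $r^2\alpha_{k+2}$. If the $u_j$ are distinct, then by Lemma~\ref{lem:tag} the set
\[
\Lambda=\{v:\ R_k(u_1,v)=\dots=R_k(u_r,v)=q_k\}
\]
has fewer than $n^5$ elements. On $Q$, by \eqref{eq:good}, the common word $v$ on $I_k$ belongs to $\Lambda$ and satisfies $S(I_k,v;B^1)\ge cn/2$.

Here we use the hypothesis on $\Psi$. The words $u_j$, and hence $\Lambda$, are determined by the coordinates of $B^1,\dots,B^r$ at times up to $\max I_{k+2}$. These coordinates are independent of $B^1_{I_k}$, because $I_k$ lies to the right of $I_{k+2}$. So we may condition on them and apply \eqref{eq:small} to each $v\in\Lambda$. Since $n_{k+2}=n^4$, the induction hypothesis and iii) give
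\[
P(Q)\le r^2\alpha_{k+2}+n^5\,2^{-\beta n}\le n^{5/4}\,2^{-n^{4/3}}+n^5\,2^{-\beta n}\le2^{-\beta n/2}.
\]
Combining this with \eqref{eq:jensen} and iii),
\[
\alpha_k\le2^{-\beta n/(2r)}=2^{-\beta n^{3/8}/2}\le2^{-n^{1/3}} .
\]
This completes the induction. In particular $\alpha_{k_0}\le1/2$, whatever $M$ is.

\emph{Step 3. We let $M\to\infty$.} The word $\xi_{I_{k_0}}$ is a fixed measurable function of $B$ with finitely many values. So it can be approximated in probability by functions of finitely many coordinates. Since $\max I_M\to-\infty$, any finite set of coordinates is eventually common to $B^1$ and $B^2$. Hence $P(\xi^1_{I_{k_0}}=\xi^2_{I_{k_0}})\to1$. By ii), $\liminf_M\alpha_{k_0}\ge8/10$. This contradicts Step 2.
\end{proof}

Theorems \ref{thm:K}, \ref{thm:A} and \ref{thm:B} together prove Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:both}]
Let $\zeta$ be an independent copy of $\xi$ with time reversed, and let $\eta=(\xi,\zeta)$. This is a finite state $K$ process with $h(\eta)=2h(\xi)$. Let $(Y,B)$ be a splitting of it, so that $h(Y)+h(B)=h(\eta)$.

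If the splitting uses only the past, then $B$ is independent of $\xi$ by Theorem~\ref{thm:A}. So $h(B)+h(\xi)\le h(\eta)$, which says that $h(Y)\ge h(\xi)$. If the inverse uses only the past, then $\xi$ is a function of $Y$ by Theorem~\ref{thm:B}, and again $h(Y)\ge h(\xi)$. Reversing time exchanges the roles of $\xi$ and $\zeta$ and preserves entropy. This gives the two cases in which only the future is used.
\end{proof}

\begin{co}
Our method needs a process that is not Bernoulli. Indeed, Theorem~\ref{thm:frozen} with $Y$ constant shows that $\xi$ is not a factor of an i.i.d.\ process, because two independent copies of $\xi$ rarely have $W_k$ in the same position. We make no claim about Question~\ref{qu:au} restricted to Bernoulli processes, or about splittings for which only the inverse is required to be finitary.
\end{co}

\end{document}
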